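\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{An Explicit Criterion for the Absence of Excited\\
Bound States in Polaron Models at All Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

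\begin{document}
\maketitle

\begin{abstract}
We consider polaron models with constant phonon frequency, in any
dimension and with an arbitrary form factor $v$. We prove that if
$\int|k|^2(1+|k|^2)^{-2}|v(k)|^2\dd k\le1/8$, then every fiber Hamiltonian
has at most one eigenvalue at or below the bottom of its essential
spectrum. This settles a conjecture of \cite{Seiringer2023}. The statement
is false for every constant larger than $1/4$. For the three-dimensional
Fr\"ohlich polaron, where excited eigenvalues were excluded in
\cite{Mitrouskas2026} at an unspecified small coupling, we exclude them
for all $\alpha\le3/4$ and all total momenta.
\end{abstract}

\section{Main result}\label{sec:main}

We consider a particle in $\R^d$, $d\ge1$, coupled linearly to phonons of
unit frequency. At total momentum $\xi\in\R^d$ the Hamiltonian is
\begin{equation}\label{eq:model}
 H(\xi)=(\Pf-\xi)^2+N+\Phi(v),\qquad \Phi(v)=a^*(v)+a(v),
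\end{equation}
on the bosonic Fock space $\F$ over $L^2(\R^d)$, with field momentum $\Pf$
and phonon number $N$. We measure the form factor $v$ by
\begin{equation}\label{eq:alpha-beta}
 \alpha=\int_{\R^d}\frac{|v(k)|^2}{1+|k|^2}\dd k,
 \qquad
 \beta=\int_{\R^d}\frac{|k|^2|v(k)|^2}{(1+|k|^2)^2}\dd k\le\alpha .
\end{equation}
Our only standing assumption is $\alpha<\infty$. By the commutator method
of Lieb and Yamazaki \cite{LiebYamazaki1958}, the quadratic form of
\eqref{eq:model} is then closed and semibounded on
$\Q=D(|\Pf|)\cap D(N^{1/2})$. We set
\[
 E(\xi)=\inf\sigma(H(\xi)),\qquad E_0=\inf_{\xi\in\R^d}E(\xi).
\]

The Fr\"ohlich model corresponds to $v(k)=g|k|^{-(d-1)/2}$, for which
$\beta=\alpha/2$. In three dimensions $\alpha=2\pi^2g^2$ is the usual
Fr\"ohlich coupling constant, and one knows that $E_0=E(0)$ and
$\sigma_{\mathrm{ess}}(H(\xi))=[E_0+1,\infty)$ at every coupling
\cite{LampartMitrouskasMysliwy2023,Moller2006,Polzer2023}. The question is
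whether $H(\xi)$ has \emph{excited eigenvalues}, lying strictly between
$E(\xi)$ and the threshold $E_0+1$.

Seiringer \cite{Seiringer2023} excluded them at $\xi=0$, in every
dimension, for even form factors for which
$\sup_p\norm{(1+|\cdot-p|)^{-1}v}_2$ is sufficiently small. He conjectured
that the same holds at nonzero momentum. Dahlb\ae k \cite{Dahlbaek2017}
had shown that at weak coupling excited eigenvalues are confined to
$|\xi|=O(|g|)$. Mitrouskas \cite{Mitrouskas2026} recently closed this
window for the three-dimensional Fr\"ohlich model, by treating
$0<|\xi|\le1/4$ for sufficiently small $|g|$. These results do not give a
numerical range of couplings. The following theorem proves Seiringer's
conjecture, with an explicit constant, a weaker norm, and no symmetry
assumption on $v$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\alpha<\infty$. Assume that
\begin{itemize}
\item[\textup{(a)}] $\beta\le\frac18$, or
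\item[\textup{(b)}] $|v|$ is radial and
$\beta\le\frac18\min\{d,\sqrt{3d}\}$.
\end{itemize}
Then $E$ attains its minimum at a point $\xi_0$, with $\xi_0=0$ in case
\textup{(b)}, and $H(\xi_0)$ has a ground state $\Psi_*$. For every
$\xi\in\R^d$,
\begin{equation}\label{eq:main}
 \ip{\Psi}{H(\xi)\Psi}>(E_0+1)\norm{\Psi}^2
 \qquad\text{for all }\Psi\in\Q\setminus\{0\}\text{ with }\Psi\perp\Psi_* .
\end{equation}
Moreover, $\inf\sigma_{\mathrm{ess}}(H(\xi))=E_0+1$, and $H(\xi)$ has at
most one eigenvalue in $(-\infty,E_0+1]$, counted with multiplicity.
\end{theorem}

The vector $\Psi_*$ in \eqref{eq:main} is the same for all fibers, and the
eigenvalue count includes the threshold itself. The proof does not use the
results of \cite{Dahlbaek2017,Mitrouskas2026,Seiringer2023}. Case (b) gives
the following strengthening of
\cite[Theorem~1.1 and Corollary~1.2]{Mitrouskas2026}.

\begin{corollary}\label{cor:froehlich}
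Let $d=3$, $v(k)=g/|k|$ and $\alpha=2\pi^2g^2\le3/4$. For every
$\xi\in\R^3$, the operator $H(\xi)$ has at most one eigenvalue in
$(-\infty,E_0+1]$, counted with multiplicity. For $|\xi|<1$, its spectrum
below $E_0+1$ consists of the simple eigenvalue $E(\xi)$.
\end{corollary}

The same holds for the Fr\"ohlich model in $d=1,2$ if $\alpha\le d/4$, with
$\alpha$ normalized as in \eqref{eq:alpha-beta}. Our second result shows
that the constant in (a) is optimal up to a factor of at most two.

\begin{proposition}\label{prop:examples}
Let $d\ge1$ and $\beta_*>1/4$. There are a bounded, compactly supported
form factor with $\beta<\beta_*$ and a momentum $\xi$ such that $H(\xi)$
has at least two eigenvalues below $E_0+1$, counted with multiplicity. If
$\beta_*>3/8$, one can take $v$ even and $\xi=0$.
\end{proposition}

We do not determine the best constant in $[1/8,1/4]$, and we do not expect
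the ranges obtained for the Fr\"ohlich model to be optimal. In $d=1$,
simulations find the first excited eigenvalue at $\alpha\approx1.73$
\cite{Taylor2025}. In $d=3$, excited eigenvalues exist for large $\alpha$
\cite{MitrouskasSeiringer2023}, and their asymptotics at $\xi=0$ is
determined in \cite{Mitrouskas2026b}. Also, ``at most one'' in
Corollary~\ref{cor:froehlich} cannot be replaced by ``exactly one'',
because the ground state disappears at large $|\xi|$
\cite{Dahlbaek2017,Schmidt2026}.\medskip

\noindent\textit{Proof outline.} Combining the transformation of Lee, Low
and Pines \cite{LeeLowPines1953} with the completion of the square from
\cite{LiebYamazaki1958}, we write $H(\xi)+\alpha$ as a square plus a
quadratic operator $M$ that does not depend on $\xi$. As in
\cite{Dahlbaek2017,Mitrouskas2026,Seiringer2023}, we use that states with
two or more phonons lie above the threshold. We do not form a Schur
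complement, however. Instead, we write an arbitrary vector as
\begin{equation}\label{eq:decomposition}
 \Psi=(a^*(f)+b)\psi+\eta,
\end{equation}
where $\psi$ is the transformed ground state at momentum $\xi_0$ and $\eta$
contains at least two phonons. States consisting of an interacting polaron
and one additional phonon are familiar from scattering theory, and are used
at large momentum in \cite{Schmidt2026}.

The main step is an exact formula for the energy of
\eqref{eq:decomposition} relative to the threshold
(Lemma~\ref{lem:identity}). For $\Psi\perp\psi$ it consists of nonnegative
terms and two remainders. The norm of $f$, which the energy does not
control at the threshold, is not needed to bound the remainders. For this
reason no infrared problem arises, and all momenta are treated at once.

\section{The Lee--Low--Pines representation}\label{sec:LLP}

Let $\Omega$ be the vacuum, $\Pi^n=\one_{\{N=n\}}$,
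$\Pi^{\ge n}=\one_{\{N\ge n\}}$, and $\phi_n=\Pi^n\phi$ for $\phi\in\F$. We
identify $\phi_0$ with a number and $\phi_1$ with a function in
$L^2(\R^d)$. Scalar products are antilinear in the first argument. For
objects with $d$ components, norms and scalar products include the sum over
components, and $X\cdot Y=\sum_jX_jY_j$. Matrix elements of unbounded
operators are understood as quadratic forms.

The phase of $v$ can be removed by a unitary that commutes with $\Pf$ and
$N$, so we assume $v\ge0$. Define
\[
 \varphi(k)=\frac{v(k)}{1+|k|^2},\qquad u_j(k)=k_j\varphi(k),\qquad
 A_j=a(u_j),\qquad S=A\cdot A .
\]
Then $v=\varphi+k\cdot u$, $\norm u^2=\beta$ and
$\norm\varphi^2+\norm u^2=\alpha$. The identity
$\Phi(k\cdot u)=\sum_j[\xi_j-P_{\mathrm f,j},A_j-A_j^*]$ gives, as in
\cite{LiebYamazaki1958},
\[
 \ip{\phi}{H(\xi)\phi}
 =\norm{(\xi-\Pf+A-A^*)\phi}^2-\norm{(A-A^*)\phi}^2
 +\ip{\phi}{(N+\Phi(\varphi))\phi},\qquad\phi\in\Q .
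\]
The Weyl operator $\mathcal U=e^{a(\varphi)-a^*(\varphi)}$ of
\cite{LeeLowPines1953} maps $\Q$ onto itself, since $\varphi,u\in L^2$. It
commutes with $A-A^*$, and with $\xi_v=\ip{\varphi}{u}\in\R^d$ we have
\[
 \mathcal U^*\Pf\,\mathcal U=\Pf-A-A^*+\xi_v,\qquad
 \mathcal U^*(N+\Phi(\varphi))\,\mathcal U=N-\norm\varphi^2 .
\]
Normal ordering now yields
\begin{equation}\label{eq:LLP}
 \widetilde H(\xi):=\mathcal U^*H(\xi)\,\mathcal U
 =D(\xi)^*\cdot D(\xi)+M-\alpha,
\end{equation}
where
\begin{equation}\label{eq:DM}
 D(\xi)=\xi-\xi_v-\Pf+2A,\qquad M=N-2A^*\cdot A+S+S^* .
\end{equation}

Except in Section~\ref{sec:examples}, we assume from now on that (a) or (b)
holds. The real matrix $T_{ij}=\ip{u_i}{u_j}$ is nonnegative and has trace
$\beta$. In case (b) it is $\beta/d$ times the identity. Hence
\begin{equation}\label{eq:T}
 \norm T\le\frac18,\qquad
 \tr T^2\le
 \begin{cases}
 1/64&\text{in case (a)},\\
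 \min\{d,3\}/64&\text{in case (b)}.
 \end{cases}
\end{equation}
After a rotation of the components we may write $A_j=\sqrt{t_j}\,c_j$,
where the $t_j$ are the eigenvalues of $T$ and the $c_j$ annihilate
orthonormal modes. This shows that
\begin{equation}\label{eq:AS}
 A^*\cdot A\le\frac N8,\qquad
 [S,S^*]=\sum_jt_j^2(4c_j^*c_j+2)\le\frac{4N+6}{64},\qquad
 \norm{S^*\Omega}^2=2\tr T^2 .
\end{equation}

\begin{lemma}\label{lem:M}
As quadratic forms on $D(N^{1/2})$,
\begin{align}
 M&\ge\tfrac12N-\tfrac38&&\text{on }\F,\label{eq:M0}\\
 M&\ge\tfrac7{12}+\tfrac{17}{24}\Pi^2&&\text{on }\Pi^{\ge1}\F,\label{eq:M1}\\
 M&\ge\tfrac7{12}\Pi^1+\tfrac{11}8\Pi^2&&\text{on }\Pi^{\ge1}\F,\label{eq:M1b}\\
 M&\ge1+\tfrac1{16}N+\tfrac16\Pi^2&&\text{on }\Pi^{\ge2}\F.\label{eq:M2}
\end{align}
\end{lemma}

\begin{proof}
Let $s_n=\norm{S^*\Pi^n}=\norm{S\Pi^{n+2}}$, with $s_{-1}=s_{-2}=0$. By
\eqref{eq:AS}, $s_n^2\le s_{n-2}^2+(4n+6)/64$, and induction gives
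$s_n^2\le(n+2)(n+3)/64$. Thus, for any $r_n>0$,
\[
 2|\ip{\phi_n}{S\phi_{n+2}}|
 \le r_n\norm{\phi_n}^2+\frac{(n+2)(n+3)}{64\,r_n}\norm{\phi_{n+2}}^2 .
\]
Since $N-2A^*\cdot A\ge\frac34N$, it follows that on $\Pi^{\ge n_0}\F$
\[
 M\ge\sum_{n\ge n_0}m_n\Pi^n,\qquad
 m_n=\frac{3n}4-r_n-\frac{n(n+1)}{64\,r_{n-2}},
\]
where the last term is absent if $n-2<n_0$. We make four choices.

For $n_0=0$ and $r_n=(n+3)/8$ we get $m_n\ge n/2-3/8$, which is
\eqref{eq:M0}.

For $n_0=1$ and $r_n=(n+3)/24$ we get $m_1=7/12$, $m_2=31/24$, and
$m_n=n/3-1/8$ for $n\ge3$. This proves \eqref{eq:M1}.

Changing $r_2$ to $1/8$ in the previous choice changes only $m_2$ and
$m_4$, to $11/8$ and $5/24$. This proves \eqref{eq:M1b}.

Finally, take $n_0=2$, $r_4=1/4$, and $r_n=(n+3)/24$ for $n\ne4$. Then
$m_2=31/24$, $m_3=2$, $m_4=5/4$, $m_6=3/2$, and $m_n=n/3-1/8$ for $n=5$ and
$n\ge7$. Hence $m_2=1+\frac2{16}+\frac16$ and $m_n\ge1+n/16$ for all
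$n\ge3$, which is \eqref{eq:M2}.
\end{proof}

\noindent\textit{The reference state.} We call $\xi_0$ \emph{admissible} if
it minimizes $E$, or if $v$ is radial and $\xi_0=0$.

\begin{lemma}\label{lem:ground}
The function $E$ attains its minimum. If $\xi_0$ is admissible, then
$E(\xi_0)\le-\alpha$, and $E(\xi_0)$ is a simple eigenvalue of
$\widetilde H(\xi_0)$ with an eigenvector $\psi=\Omega+\chi$,
$\chi\perp\Omega$. It satisfies $N\psi\in\Q$,
\begin{equation}\label{eq:stationary}
 \ip{\psi}{D(\xi_0)\psi}=0,
\end{equation}
and
\begin{equation}\label{eq:apriori}
 \norm{D(\xi_0)\psi}^2+\tfrac7{12}\norm\chi^2\le\tfrac{48}{17}\tr T^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $E(\xi)-|\xi|^2$ is finite and concave, so $E$ is continuous.
The closed set $Z=\{\xi:E(\xi)\le-\alpha\}$ contains $\xi_v$, because
$\ip{\Omega}{\widetilde H(\xi_v)\Omega}=-\alpha$.

Let $\xi\in Z$. By \eqref{eq:M1}, $\widetilde H(\xi)\ge\frac7{12}-\alpha$
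on $\Omega^\perp$. By the min-max principle, $E(\xi)$ is a simple
eigenvalue, and its eigenvector is not orthogonal to $\Omega$. Normalize it
as $\psi=\Omega+\chi$. Using $M\Omega=S^*\Omega$ and \eqref{eq:M1}, we find
\[
 0\ge\norm{D(\xi)\psi}^2+\ip{\psi}{M\psi}
 \ge\norm{D(\xi)\psi}^2+\tfrac7{12}\norm\chi^2
 +\tfrac{17}{24}\norm{\chi_2}^2-2\norm{S^*\Omega}\norm{\chi_2}.
\]
Minimizing over $\norm{\chi_2}$ gives \eqref{eq:apriori} at $\xi$. The
vacuum component of $D(\xi)\psi$ is $\xi-\xi_v+2A\chi_1$, so
\eqref{eq:apriori} also shows that $Z$ is bounded. Hence $E$ attains its
minimum. Every admissible point lies in $Z$, since $\xi_v=0$ for radial
$v$.

All operators in \eqref{eq:DM} commute with complex conjugation, so $\psi$
is real. For $p\in\R^d$, therefore,
\begin{equation}\label{eq:trial}
 \ip{\psi}{(\widetilde H(\xi_0+p)-E(\xi_0))\psi}
 =2p\cdot\ip{\psi}{D(\xi_0)\psi}+|p|^2\norm\psi^2 .
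\end{equation}
If $\xi_0$ is a minimizer, this is nonnegative for all $p$, which proves
\eqref{eq:stationary}. If $v$ is radial and $\xi_0=0$, then $\psi$ is
invariant under $O(d)$ by simplicity, while $D(0)$ transforms as a vector.
This again gives \eqref{eq:stationary}. The statement $N\psi\in\Q$ is
proved in Appendix~\ref{app:regularity}.
\end{proof}

\section{The threshold identity and proof of the main result}
\label{sec:identity}

Fix an admissible $\xi_0$ and let $\psi$ be as in Lemma~\ref{lem:ground}.
For $p\in\R^d$ we write
\[
 D_p=D(\xi_0+p),\qquad
 K_p=\widetilde H(\xi_0+p)-E(\xi_0)=D_p^*\cdot D_p+M+e,\qquad
 w=D_0\psi,
\]
where $e=-\alpha-E(\xi_0)\ge0$. Thus $K_0\psi=0$, $\ip{\psi}{w_j}=0$, and
$w_j\in D(N)$.\medskip

\noindent\textit{Adding a phonon.} Given $p\in\R^d$, $f\in D(|k|)$ and
$b\in\mathbb C$, define
\[
 h(k)=(p-k)f(k),\qquad \mu=\ip uf,\qquad \sigma=bp+\mu,\qquad
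 t=p\cdot\mu-b,
\]
and
\begin{equation}\label{eq:BC}
 B=a^*(f)+b,\qquad C=a^*(h)+\sigma .
\end{equation}
Here $h$, $\mu$, $\sigma$ and $C$ have $d$ components. Since $N\psi\in\Q$,
the vectors $B\psi$ and $\zeta:=B^*\psi$ belong to $\Q$.

\begin{lemma}\label{lem:commutators}
For all $\phi\in\Q$,
\begin{align}
 \ip{\phi}{(K_p-1)B\psi}
 &=\ip{D_p\phi}{C\psi}+\ip{\phi}{C\cdot w}+t\ip\phi\psi,
 \label{eq:plus}\\
 \ip{\phi}{(K_{-p}+1)\zeta}
 &=-\ip{D_{-p}\phi}{C^*\psi}-\ip{\phi}{C^*\cdot w}-\bar t\ip\phi\psi .
 \label{eq:minus}
\end{align}
Moreover,
\begin{equation}\label{eq:sumrule}
 \ip{B\psi}{(K_p-1)B\psi}+\ip{\zeta}{(K_{-p}+1)\zeta}
 =\norm{C\psi}^2+\norm{C^*\psi}^2 .
\end{equation}
\end{lemma}

Identity \eqref{eq:sumrule} is a double-commutator sum rule of the kind
familiar from the Bijl--Feynman theory of excitations.

\begin{proof}
We first compute on vectors in $\Q$ with finitely many phonons. From
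$[\Pf,B]=a^*(kf)$ and $[A,B]=\mu$ we obtain
\begin{equation}\label{eq:DB}
\begin{gathered}
 D_pB=BD_0+C+\mu,\qquad D_p^*B=BD_0^*+C-\mu,\\
 D_{-p}B^*=B^*D_0-C^*+\bar\mu .
\end{gathered}
\end{equation}
The first two relations give, in the sense of forms,
\[
 D_p^*\cdot D_pB
 =BD_0^*\cdot D_0+D_p^*\cdot C+C\cdot D_0+\mu\cdot(D_p^*-D_0).
\]
Now $D_p^*-D_0=p+2A^*-2A$, whereas $[M,B]=a^*(f)-2\mu\cdot(A^*-A)$. The
terms containing $A^*-A$ cancel, and we get
\begin{equation}\label{eq:KB}
 (K_p-1)B=BK_0+D_p^*\cdot C+C\cdot D_0+t .
\end{equation}
This computation used no property of $\xi_0$, and $B$, $C$, $t$ do not
depend on $\xi_0$. Replacing $\xi_0$ by $\xi_0-p$ in the operators $D$ and
taking adjoints, we find
\begin{equation}\label{eq:KBstar}
 (K_{-p}+1)B^*=B^*K_0-D_{-p}^*\cdot C^*-C^*\cdot D_0-\bar t .
\end{equation}
Every term changes the phonon number by a bounded amount. We may therefore
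evaluate \eqref{eq:KB} and \eqref{eq:KBstar} between a vector $\phi\in\Q$
with finitely many phonons and $\psi$. Since $K_0\psi=0$, this gives
\eqref{eq:plus} and \eqref{eq:minus} for such $\phi$, and by density for
all $\phi\in\Q$.

Next, add \eqref{eq:plus} with $\phi=B\psi$ to \eqref{eq:minus} with
$\phi=\zeta$. By \eqref{eq:DB}, $D_pB\psi=Bw+C\psi+\mu\psi$ and
$D_{-p}\zeta=B^*w-C^*\psi+\bar\mu\psi$. The left side of
\eqref{eq:sumrule}, which is real, thus equals
\begin{align*}
 \norm{C\psi}^2+\norm{C^*\psi}^2
 &+\bigl[\ip{Bw}{C\psi}-\ip{B^*\psi}{C^*\cdot w}\bigr]
 +\bigl[\ip{B\psi}{C\cdot w}-\ip{B^*w}{C^*\psi}\bigr]\\
 &+\bigl[\ip{\mu\psi}{C\psi}-\ip{\bar\mu\psi}{C^*\psi}\bigr]
 +\bigl[t\ip{B\psi}{\psi}-\bar t\ip{B^*\psi}{\psi}\bigr].
\end{align*}
The last two brackets are purely imaginary. The commutator
$[B^*,C_j]=\ip f{h_j}$ is a real number, so each of the first two brackets
has real part $\sum_j\ip f{h_j}\re\ip{\psi}{w_j}$. This vanishes by
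\eqref{eq:stationary}.
\end{proof}

\begin{lemma}[Threshold identity]\label{lem:identity}
Let $\eta\in\Q$ and suppose that $\Psi=B\psi+\eta$ is orthogonal to $\psi$.
Then
\begin{equation}\label{eq:identity}
\begin{aligned}
 \ip{\Psi}{(K_p-1)\Psi}
 ={}&\norm{D_p\eta+C\psi}^2+\ip{\eta}{(M+e-1)\eta}
   +2\re\ip{\eta}{C\cdot w}\\
 &+\norm{D_{-p}\zeta+C^*\psi}^2+\ip{\zeta}{(M+e+1)\zeta}
   +2\re\ip{\zeta}{C^*\cdot w}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $R=\ip{\zeta}{(K_{-p}+1)\zeta}$. By \eqref{eq:plus} and
\eqref{eq:sumrule},
\begin{align*}
 \ip{\Psi}{(K_p-1)\Psi}
 ={}&\ip{\eta}{(K_p-1)\eta}+\norm{C\psi}^2+\norm{C^*\psi}^2-R\\
 &+2\re\bigl[\ip{D_p\eta}{C\psi}+\ip{\eta}{C\cdot w}+t\ip\eta\psi\bigr].
\end{align*}
Write $-R=R-2R$ and apply \eqref{eq:minus} to the second term:
\[
 -R=\ip{\zeta}{(K_{-p}+1)\zeta}
 +2\re\bigl[\ip{D_{-p}\zeta}{C^*\psi}+\ip{\zeta}{C^*\cdot w}
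 +\bar t\ip\zeta\psi\bigr].
\]
Since $\ip\zeta\psi=\overline{\ip{B\psi}\psi}$, the terms containing $t$
add up to $2\re(t\ip\Psi\psi)=0$. Collecting the two squares gives
\eqref{eq:identity}.
\end{proof}

\noindent\textit{The remainders.} The two terms in \eqref{eq:identity} that
contain $w$ are controlled by
\[
 \delta=\sup\bigl\{\norm{z\cdot w}:z\in\mathbb C^d,\ |z|=1\bigr\},
 \qquad
 \rho=\max\{\norm w,\sqrt2\,\delta\}.
\]
These numbers do not depend on $p$. We estimate them in
Section~\ref{sec:estimates}.

\begin{proposition}\label{prop:estimates}
Let $\xi_0$ be a minimizer of $E$ in case \textup{(a)}, and $\xi_0=0$ in
case \textup{(b)}. Then
\begin{equation}\label{eq:estimates}
 16\delta^2+2\rho^2\le\frac18,\qquad \norm{\chi_1}^2\le\frac1{13}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\xi_0$ as in Proposition~\ref{prop:estimates}. Let $p=\xi-\xi_0$,
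and let $\Psi\in\Q$ be orthogonal to $\psi$. Define $B$ by
\[
 b=\Psi_0,\qquad f=\Psi_1-b\chi_1\in D(|k|).
\]
Then $B\psi$ and $\Psi$ have the same vacuum and one-phonon components, so
$\eta=\Psi-B\psi\in\Pi^{\ge2}\Q$.\medskip

\noindent\emph{The lower bound.} Set $X=\norm h+|\sigma|/\sqrt2$. Since
$\norm\eta\le\norm{N^{1/2}\eta}/\sqrt2$,
\[
 |\ip{\eta}{C\cdot w}|
 \le\int\norm{a_k\eta}\,\norm{h(k)\cdot w}\dd k+\delta|\sigma|\norm\eta
 \le\delta X\norm{N^{1/2}\eta}.
\]
Similarly,
\[
 |\ip{\zeta}{C^*\cdot w}|
 \le\sum_j\norm{a^*(h_j)\zeta}\norm{w_j}+\delta|\sigma|\norm\zeta
 \le\rho X\norm{(N+1)^{1/2}\zeta}.
\]
We combine the first bound with \eqref{eq:M2}, and the second with the
inequality $M+1\ge\frac12(N+1)$ from \eqref{eq:M0}. As $e\ge0$, this gives
\begin{align}
 \ip{\eta}{(M+e-1)\eta}+2\re\ip{\eta}{C\cdot w}
 &\ge\tfrac16\norm{\eta_2}^2
 +\bigl(\tfrac14\norm{N^{1/2}\eta}-4\delta X\bigr)^2-16\delta^2X^2,
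 \label{eq:eta-part}\\
 \ip{\zeta}{(M+e+1)\zeta}+2\re\ip{\zeta}{C^*\cdot w}
 &\ge-2\rho^2X^2 .\label{eq:zeta-part}
\end{align}
The vacuum component of $D_p\eta+C\psi$ is $\sigma$, and its one-phonon
component is
\[
 Y=h+2A\eta_2+\sigma\chi_1 .
\]
Let $\mathcal P=|\sigma|^2+\norm Y^2+\frac16\norm{\eta_2}^2$. We keep only
these two components in the first square in \eqref{eq:identity} and drop
the second square. By \eqref{eq:estimates}, \eqref{eq:eta-part} and
\eqref{eq:zeta-part},
\[
 \ip{\Psi}{(K_p-1)\Psi}\ge\mathcal P-\tfrac18X^2
 +\bigl(\tfrac14\norm{N^{1/2}\eta}-4\delta X\bigr)^2 .
\]
By \eqref{eq:AS}, $\norm{2A\eta_2}\le\norm{\eta_2}$. With
$c=2^{-1/2}+13^{-1/2}<0.99$, the definition of $Y$ and the Cauchy--Schwarz
inequality therefore give
\begin{equation}\label{eq:X}
 X^2\le\bigl(\norm Y+\norm{\eta_2}+c|\sigma|\bigr)^2
 \le(7+c^2)\,\mathcal P .
\end{equation}
We conclude that
\[
 \ip{\Psi}{(K_p-1)\Psi}\ge\frac{1-c^2}8\,\mathcal P
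 +\bigl(\tfrac14\norm{N^{1/2}\eta}-4\delta X\bigr)^2\ge0 .
\]
If the left side vanishes, then $\mathcal P=0$, hence $X=0$ by
\eqref{eq:X}, and hence $\eta=0$. Moreover, $h=0$ implies $f=0$. Thus
$\Psi=b\psi$, and $\Psi\perp\psi$ forces $\Psi=0$.

This proves \eqref{eq:main} with $\Psi_*=\mathcal U\psi$ and with
$E(\xi_0)$ in place of $E_0$. Consequently, the spectral subspace of
$H(\xi)$ for $(-\infty,E(\xi_0)+1]$ has dimension at most one. In
particular,
\begin{equation}\label{eq:ess-lower}
 \inf\sigma_{\mathrm{ess}}(H(\xi))\ge E(\xi_0)+1\ge E_0+1 .
\end{equation}

\noindent\emph{The threshold.} It remains to show that
$\inf\sigma_{\mathrm{ess}}(H(\xi))\le E_0+1$. By \eqref{eq:ess-lower}, this
also gives $E(0)=E_0$ in case (b). For this step we take $\xi_0$ to be a
minimizer of $E$ in both cases, and again $p=\xi-\xi_0$. Apply
Lemma~\ref{lem:commutators} with $b=0$ and normalized functions $f^{(n)}$
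supported in $\{|k-p|\le1/n\}$. Then $f^{(n)}\rightharpoonup0$, and the
corresponding $h$ and $\sigma$ tend to zero. The vectors
$\phi^{(n)}=a^*(f^{(n)})\psi$ tend weakly to zero and satisfy
$\norm{\phi^{(n)}}\ge\norm\psi$. Since $K_{-p}\ge0$, \eqref{eq:sumrule}
gives $\limsup_n\ip{\phi^{(n)}}{(K_p-1)\phi^{(n)}}\le0$. Hence
$\inf\sigma_{\mathrm{ess}}(K_p)\le1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:froehlich}]
Here $\beta=4\pi g^2\int_0^\infty r^2(1+r^2)^{-2}\dd r=\pi^2g^2\le3/8$, so
(b) holds. By \eqref{eq:stationary} and \eqref{eq:trial},
$E(\xi)\le E_0+|\xi|^2$, which lies below the essential spectrum for
$|\xi|<1$.
\end{proof}

\section{Proof of Proposition \ref{prop:estimates}}\label{sec:estimates}

The bound on $w$ in \eqref{eq:apriori} is too weak for
\eqref{eq:estimates}. We improve it by testing the equation $K_0\psi=0$
against $\chi$ instead of $\psi$. Let $w'=\Pi^{\ge1}w$, and let
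$\omega=\ip\Omega w\in\R^d$ be the vacuum component of $w$. Since
$D_0\Omega=(\xi_0-\xi_v)\Omega$, the vector $D_0\chi$ agrees with $w'$
outside the vacuum sector. Its vacuum component is $2A\chi_1$. Therefore
\[
 0=\ip{\chi}{K_0\psi}
 =\norm{w'}^2+2(A\chi_1)\cdot\omega+\ip{\chi}{(M+e)\chi}
 +\ip{\chi_2}{S^*\Omega}.
\]
By \eqref{eq:AS}, $|2A\chi_1|\le\norm{\chi_1}/\sqrt2$. With \eqref{eq:M1b}
and $e\ge0$ we obtain
\begin{equation}\label{eq:w}
 \norm{w'}^2+\tfrac7{12}\norm{\chi_1}^2
 -\tfrac1{\sqrt2}\norm{\chi_1}|\omega|
 \le\norm{S^*\Omega}\norm{\chi_2}-\tfrac{11}8\norm{\chi_2}^2
 \le\tfrac4{11}\tr T^2 .
\end{equation}

\subsection{Radial form factors}

In case (b), $\psi$ is invariant under $O(d)$ and $w$ transforms as a
vector. Hence $\omega=0$, and the matrix $\ip{w_i}{w_j}$ is a multiple of
the identity, so that $\delta^2=\norm w^2/d$. By \eqref{eq:T} and
\eqref{eq:w},
\[
 \norm w^2+\tfrac7{12}\norm{\chi_1}^2\le\frac{\min\{d,3\}}{176}.
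\]
Thus $\delta^2\le1/176$ and $\rho^2\le3/176$, which gives
$16\delta^2+2\rho^2\le22/176=1/8$. Also $\norm{\chi_1}^2\le9/308<1/13$.

\subsection{General form factors}

In case (a) we have $\tr T^2\le1/64$, and \eqref{eq:apriori} gives
\[
 \norm{\chi_1}^2\le\norm\chi^2\le\frac9{119}<\frac1{13}.
\]
By \eqref{eq:stationary}, $\omega=-\ip{\chi}{w'}$, and hence
$|\omega|^2\le\norm{w'}^2/13$. Inserting
\[
 \tfrac1{\sqrt2}\norm{\chi_1}|\omega|
 \le\tfrac12\norm{\chi_1}^2+\tfrac14|\omega|^2
\]
into \eqref{eq:w}, we find $\frac{51}{52}\norm{w'}^2\le\frac1{176}$.
Consequently,
\[
 \norm w^2=|\omega|^2+\norm{w'}^2
 \le\frac{14}{13}\cdot\frac{52}{51}\cdot\frac1{176}
 =\frac7{1122}<\frac1{160}.
\]
Since $\delta\le\norm w$, we conclude that
$16\delta^2+2\rho^2\le20\norm w^2<1/8$.\qed

\section{Proof of Proposition \ref{prop:examples}}\label{sec:examples}

We concentrate $v$ near a few large momenta. The particle then follows the
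field adiabatically and lowers the frequencies of the coupled modes. A
similar softening produces the excited states at strong coupling in
\cite{MitrouskasSeiringer2023}.

\subsection{The effective Hamiltonian}

Fix a unit vector $\mathbf e\in\R^d$ and numbers $\beta_m\ge0$ for
$m\in\{\pm1,\pm2\}$. For large $\kappa$, let $U_m$ be the ball of radius
$\kappa^{-2}$ around $m\kappa\mathbf e$, and let $\vartheta_m$ be its
indicator function, normalized in $L^2$. We take
\[
 v=\kappa\sum_m|m|\sqrt{\beta_m}\,\vartheta_m ,
\]
so that $\beta\to\sum_m\beta_m$ as $\kappa\to\infty$. Put
$c_m=a(\vartheta_m)$ and $L=\sum_mm\dd\Gamma(\one_{U_m})$. For $m=1,2$,
let
\[
 G_m=\sqrt{\beta_m}\,c_m+\sqrt{\beta_{-m}}\,c_{-m}^*,\qquad
 W_m=G_m^*G_m+G_mG_m^* .
\]
The operator $L$ has integer spectrum, $G_m$ lowers it by $m$, and
$\Phi(v)=\kappa V$ with $V=\sum_{m=1,2}m(G_m+G_m^*)$. Define
\[
 H_{\mathrm{eff}}=N-W_1-W_2,\qquad
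 \lambda_0=\inf\sigma(H_{\mathrm{eff}})\le0 .
\]
Up to unitary equivalence, $H_{\mathrm{eff}}$ does not depend on $\kappa$.
We use two choices of parameters.

\begin{itemize}
\item[(I)] $\frac14<\beta_1\le\frac25$, $0<\beta_2\le\frac1{400}$ and
$\beta_{-1}=\beta_{-2}=0$. Then $W_m=\beta_m(2c_m^*c_m+1)$ and
$\lambda_0=-\beta_1-\beta_2$. The vectors $(c_1^*)^2\Omega$ and
$c_2^*\Omega$ both have $L=2$. They are eigenvectors of $H_{\mathrm{eff}}$
with eigenvalues $\lambda_0+2-4\beta_1$ and $\lambda_0+1-2\beta_2$.

\item[(II)] $\beta_{\pm1}=\gamma/2$ with $\frac38<\gamma\le\frac25$, and
$\beta_{\pm2}=0$. Then $v$ is even and
\[
 W_1=\gamma\,(c_1^*c_1+c_{-1}^*c_{-1}+1+c_1c_{-1}+c_1^*c_{-1}^*).
\]
A Bogoliubov transformation turns the modes $c_{\pm1}$ into two oscillators
of frequency $\nu=\sqrt{1-2\gamma}<\frac12$, whose quanta carry $L=\pm1$.
Thus $H_{\mathrm{eff}}$ has eigenvectors with $L=0$ and eigenvalues
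$\lambda_0$ and $\lambda_0+2\nu$.
\end{itemize}

In both cases $H_{\mathrm{eff}}$ has two orthogonal eigenvectors in the
Fock space of the modes $c_m$, with a common value $l$ of $L$ and with
eigenvalues at most some $\lambda_1<\lambda_0+1$. The spectral projection
$F$ of $H_{\mathrm{eff}}$ for $(-\infty,\lambda_0+1)$ has finite rank, and
\begin{equation}\label{eq:W}
 H_{\mathrm{eff}}\ge\lambda_0+1-F,\qquad
 W_1\le\tfrac45(N+1),\qquad W_2\le\tfrac1{200}(N+1).
\end{equation}

\begin{lemma}\label{lem:adiabatic}
In cases \textup{(I)} and \textup{(II)}, as $\kappa\to\infty$, the second
min-max value of $H(l\kappa\mathbf e)$ is at most $\lambda_1+o(1)$.
Moreover, uniformly in $\xi\in\R^d$,
\begin{equation}\label{eq:adiabatic}
 H(\xi)\ge\lambda_0+1-F_\xi-o(1),
\end{equation}
where $F_\xi$ is an operator of finite rank with $0\le F_\xi\le1$.
\end{lemma}

The lemma implies Proposition~\ref{prop:examples}. Indeed, by
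\eqref{eq:adiabatic}, both $E_0+1$ and
$\inf\sigma_{\mathrm{ess}}(H(\xi))$ are at least $\lambda_0+1-o(1)$. For
large $\kappa$, the first two min-max values of $H(l\kappa\mathbf e)$ are
therefore eigenvalues below $E_0+1$. Finally, $\sum_m\beta_m$ can be taken
arbitrarily close to $1/4$ in case (I), and to $3/8$ in case (II).

\subsection{Proof of Lemma \ref{lem:adiabatic}}

\noindent\emph{Upper bound.} Let $\phi$ be a fixed polynomial in the
$c_m^*$ applied to $\Omega$, with $L\phi=l\phi$, and put
\[
 \Psi=\phi-\kappa^{-1}\sum_{m=1,2}m^{-1}(G_m+G_m^*)\phi .
\]
On the Fock space over $\bigcup_mU_m$ we have
$|\Pf-\kappa L\mathbf e|\le\kappa^{-2}N$. Hence, as $\kappa\to\infty$,
\[
 \norm{(\Pf-l\kappa\mathbf e)\Psi}^2\to\ip{\phi}{(W_1+W_2)\phi},\qquad
 \kappa\ip{\Psi}{V\Psi}\to-2\ip{\phi}{(W_1+W_2)\phi}.
\]
It follows that $\norm\Psi\to\norm\phi$ and
$\ip{\Psi}{H(l\kappa\mathbf e)\Psi}\to\ip{\phi}{H_{\mathrm{eff}}\phi}$,
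uniformly on the unit sphere of any finite-dimensional space of such
$\phi$. We apply this to the span of the two eigenvectors above, truncated
at a large phonon number. This proves the first assertion.\medskip

\noindent\emph{A rough lower bound.} Let $P'$ be the momentum of the
phonons outside $\bigcup_mU_m$, and set
\[
 y=\kappa^{-1}\mathbf e\cdot(\xi-P'),\qquad \Lambda=\min\{|L-y|,2\}.
\]
The operator $y$ commutes with $L$, $N$ and the $c_m$, so it can be treated
as a real parameter. All estimates below are uniform in $y$. Since
\[
 (\Pf-\xi)^2\ge(\kappa\Lambda-\kappa^{-2}N)_+^2
 \ge\kappa^2\Lambda^2-4N/\kappa,
\]
we have
\[
 H(\xi)\ge H_\kappa:=\kappa^2\Lambda^2+(1-4/\kappa)N+\kappa V .
\]
Let $\Psi^{j}$ denote the component of $\Psi$ with $L=j$. For $m\in\{1,2\}$
and $j\in\mathbb Z$, write $m=m_-+m_+$, where $m_-$ and $m_+$ are the
lengths of the parts of $[j,j+m]$ to the left and to the right of $y$. For
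every $s>0$,
\[
 2\kappa m|\ip{\Psi^j}{G_m\Psi^{j+m}}|
 \le s\kappa^2\bigl(m_-^2\norm{\Psi^j}^2+m_+^2\norm{\Psi^{j+m}}^2\bigr)
 +s^{-1}\bigl(\norm{G_m\Psi^{j+m}}^2+\norm{G_m^*\Psi^j}^2\bigr).
\]
After summing over $j$, the coefficient of $\norm{\Psi^j}^2$ is
$s\kappa^2\min\{|j-y|,m\}^2$. Hence
\[
 s\kappa^2\Lambda^2+\kappa m(G_m+G_m^*)\ge-s^{-1}W_m .
\]
We take $s=9/10$ for $m=1$ and $s=1/10$ for $m=2$. By \eqref{eq:W}, for
large $\kappa$,
\begin{equation}\label{eq:rough}
 H_\kappa\ge(1-4/\kappa)N-\bigl(\tfrac89+\tfrac1{20}\bigr)(N+1)
 \ge\tfrac1{20}N-1 .
\end{equation}

\noindent\emph{Localization.} Let $J_1,J_2$ be fixed smooth real functions
of $N/\kappa$ with $J_1^2+J_2^2=1$, supported in $N\le\kappa$ and
$N\ge\kappa/2$, respectively. In $H_\kappa$ only $\kappa V$ fails to
commute with $N$. It changes $N$ by one and has norm $O(\kappa^{3/2})$ on
$\{N\le\kappa+1\}$. The IMS formula therefore gives
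\begin{equation}\label{eq:IMS}
 H_\kappa=J_1H_\kappa J_1+J_2H_\kappa J_2+O(\kappa^{-1/2}).
\end{equation}
By \eqref{eq:rough}, $J_2H_\kappa J_2\ge J_2^2$ for large $\kappa$.

Now let $\Psi$ be supported in $N\le\kappa$. Let
$\Theta=\one_{\{\Lambda\le\kappa^{-1/8}\}}$, $\phi=\Theta\Psi$ and
$\phi'=\Psi-\phi$. On the range of $1-\Theta$ we have
$\kappa^2\Lambda^2\ge\kappa^{7/4}$, so
\[
 \ip{\phi'}{H_\kappa\phi'}
 \ge\kappa^2\norm{\Lambda\phi'}^2-O(\kappa^{3/2})\norm{\phi'}^2
 \ge(1-o(1))\kappa^2\norm{\Lambda\phi'}^2+\norm{\phi'}^2 .
\]
For fixed $y$, the projection $\Theta$ selects at most one value of $L$.
Thus $\ip{\phi}{V\phi}=0$, and the four vectors $G_m\phi$, $G_m^*\phi$ lie
in different eigenspaces of $L$, on which $\Lambda\ge m-\kappa^{-1/8}$.
Completing the square in the cross term $2\kappa\re\ip{\phi'}{V\phi}$, we
obtain
\[
 \ip{\Psi}{H_\kappa\Psi}
 \ge\ip{\phi}{\bigl[(1-4/\kappa)N-(1+o(1))(W_1+W_2)\bigr]\phi}
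 +\norm{\phi'}^2 .
\]
By \eqref{eq:W}, $N+1\le6(H_{\mathrm{eff}}+1)$. The operator in square
brackets is therefore at least
$H_{\mathrm{eff}}-o(1)(H_{\mathrm{eff}}+1)\ge\lambda_0+1-F-o(1)$. Since
$\lambda_0+1\le1$, inserting these bounds into \eqref{eq:IMS} proves
\eqref{eq:adiabatic} with $F_\xi=J_1\Theta F\Theta J_1$.\qed

\appendix

\section{Regularity of the reference state}\label{app:regularity}

We prove the statement $N\psi\in\Q$ of Lemma~\ref{lem:ground}. Write
$K=\widetilde H(\xi_0)-E(\xi_0)$. For $R\in\mathbb N$, let
$\theta=\min\{N,R\}$ and $\theta_n=\min\{n,R\}$. The operator $\theta$
preserves $\Q$, and $\ip{\theta^2\psi}{K\psi}=0$. Hence
\[
 \ip{\theta\psi}{K\theta\psi}
 =-\sum_{n<m}(\theta_m-\theta_n)^2\re\ip{\psi_n}{K\psi_m}.
\]
By \eqref{eq:DM}, only $m=n+1$ and $m=n+2$ contribute. The right side is
thus at most
\[
 \sum_{n\ge0}\Bigl(2\norm{(\xi_0-\xi_v-\Pf)\psi_n}\norm{A\psi_{n+1}}
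 +4|\ip{\psi_n}{S\psi_{n+2}}|\Bigr),
\]
which is independent of $R$, and finite because $\psi\in\Q$. On the other
hand, $\theta\psi\perp\Omega$ and $E(\xi_0)\le-\alpha$, so \eqref{eq:M0}
gives
\[
 \ip{\theta\psi}{K\theta\psi}
 \ge\norm{D(\xi_0)\theta\psi}^2+\tfrac18\norm{N^{1/2}\theta\psi}^2 .
\]
By \eqref{eq:AS}, it follows that $N^{1/2}\theta\psi$ and $\Pf\theta\psi$
are bounded uniformly in $R$. Monotone convergence as $R\to\infty$ yields
$N\psi\in\Q$.

\end{document}
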